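# An obstruction to geometric flobers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bondal, Kapranov and Schechtman proposed to attach to a web of flops a perverse schober made of derived categories of birational models, with pullbacks and pushforwards as structure functors. We show that no such schober exists once a one-dimensional fiber of the web contains two curves with non-proportional classes. This holds for every choice of models, however singular. Consequently, the Grothendieck resolution of a reductive Lie algebra admits such a schober if and only if all simple factors are $\mathfrak{sl}_2$. We also settle the axiom left open for $\mathfrak{sl}_3$: the Schubert transform is not an equivalence.

## 0. Introduction

**A. Goals of the paper.** The two sides of the Atiyah flop and their common blowup have derived categories forming a perverse schober on the line, in the sense of [KS2]. Now suppose that several small resolutions of one variety are indexed by the chambers of a hyperplane arrangement $\mathcal H$. One would like to place a further birational model at each smaller cell and obtain an $\mathcal H$-schober. We call such a diagram a *geometric flober*.

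For the Grothendieck resolution this is the program of [BKS, §6B]. It is carried out there for $\mathfrak{sl}_3$ by means of Schubert's variety of complete triangles. All axioms are verified except one, the invertibility of the *Schubert transform*. Our goal is to decide this last axiom, and to decide the existence of a geometric flober for every reductive Lie algebra.

**B. Brief summary of the paper.** The Schubert transform is not invertible, and no other choice of varieties repairs this. The obstruction is local. It occurs whenever two curves with non-proportional classes lie in a one-dimensional fiber.

It comes from a conflict between two axioms. Invertibility forces the model placed on a wall to modify the whole fiber, including the curves which are not flopped there. Collinear transitivity forces a triple fiber product of such modifications to be irreducible. A dimension count shows that these demands are incompatible.

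**C. Relation to earlier work.** The axioms of an $\mathcal H$-schober were formulated in [BKS, §3D], after the description of perverse sheaves in [KS1]. For a single flop with one-dimensional fibers the fiber product gives a schober [BO, BB]. For webs of flops, the underlying local systems of categories were constructed in [BR] for the Grothendieck resolution and in [DW] for threefolds.

Schobers on arrangements of higher rank have been constructed by Špenko and Van den Bergh [SV] and by Webster [W]. Their stalks are window subcategories or module categories over noncommutative algebras. Our result shows that some departure from birational models is unavoidable.

Namikawa [N] found flops for which pullback and pushforward through the fiber product fail to give an equivalence. The Schubert transform fails for a different reason: the underlying birational map is not a K-equivalence. To use this we need Lemma 4.1, a variant of a theorem of Kawamata [Ka].

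The scope of the result is limited. It does not exclude schobers with more general stalks, which [BKS, §3C] also allows. Nor does it make progress on the central problem of the subject, the conjecture of Bondal and Orlov that flops are derived equivalences; see [RZ] for recent work on that problem.

**D. Organization and results of the paper.** §1 contains the definitions and the main result, Theorem 1.3. In §2 we translate the two axioms into statements about closed subsets, and in §3 we prove the theorem. §4 treats flobers of smooth varieties. There a numerical obstruction applies also to flops of higher relative dimension (Proposition 4.2). In §5 we consider the Grothendieck resolution and the Schubert transform (Theorems 5.1 and 5.2).

We work over an algebraically closed field $\mathbf k$ of characteristic $0$. Varieties are integral, and points are closed.

## 1. Webs of flops and geometric flobers

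**A. Webs of flops.** Let $Z$ be a normal Gorenstein quasi-projective variety of dimension $n$, and let $L$ be a lattice with a homomorphism $L\to \operatorname{Cl}(Z)$. Let $\mathcal H$ be a finite arrangement of rational linear hyperplanes in $V=L\otimes\mathbb R$.

The cells of $\mathcal H$ are ordered by inclusion of closures, and the smallest one is denoted by $0$. Open cells are *chambers*, and cells of codimension $1$ are *walls*. Cells $C_1,C_2,C_3$ are *collinear* if there are points $c_i\in C_i$ with $c_2\in[c_1,c_3]$.

**Definition 1.1.** A *web of flops* assigns to every chamber $B$ a projective resolution $f_B:X_B\to Z$ without exceptional divisors, such that each element of $L\cap B$ is $f_B$-ample.

Here $\operatorname{Pic}(X_B)$ is identified with $\operatorname{Cl}(Z)$. Different chambers may give the same resolution. All the $f_B$ are crepant, so $Z$ has rational singularities.

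An irreducible curve $\gamma$ in a fiber of $f_B$ has a *class* $[\gamma]\in V^*$, given by $D\mapsto D\cdot\gamma$. This linear form is positive on $B$. We call $z\in Z$ a *mixed point* if, for some $B$, the fiber $f_B^{-1}(z)$ has dimension $1$ and contains two curves with non-proportional classes.

**B. Geometric flobers.** Suppose we are given a variety $Y_C$ over $Z$ for each cell $C$, with $Y_B=X_B$ for chambers. Suppose we are also given proper birational $Z$-morphisms $l_{CC'}:Y_C\to Y_{C'}$ for $C\le C'$, compatible with composition. Nothing is assumed about the singularities of the $Y_C$.

The notation $D(Y)$ may stand throughout for $D_{\rm qc}(Y)$ or for $D^-_{\rm coh}(Y)$. It may also stand for $D^b_{\rm coh}(Y)$ if the pullbacks preserve boundedness. Put $p_C=l_{0C}$ and
$$\varphi_{CC'}=Rp_{C'*}\,Lp_C^*:\ D(Y_C)\longrightarrow D(Y_{C'}).$$

**Definition 1.2.** The diagram $(Y_C,l_{CC'})$ is a *geometric flober* if the following conditions hold.

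1. (Idempotency) The unit $\mathrm{Id}\to Rl_{CC'*}Ll_{CC'}^*$ is an isomorphism for all $C\le C'$.
2. (Collinear transitivity) $\varphi_{C_1C_3}\simeq\varphi_{C_2C_3}\varphi_{C_1C_2}$ whenever $C_1,C_2,C_3$ are collinear.
3. (Invertibility) $\varphi_{CC'}$ is an equivalence whenever $C$ and $C'$ span the same subspace and are separated in it by a cell of codimension $1$.

These conditions hold whenever the categories $D(Y_C)$ form an $\mathcal H$-schober in the sense of [BKS, §3D].

By (1), for $C\le C'$ we have $\varphi_{CC'}\simeq Rl_{CC'*}$ and $\varphi_{C'C}\simeq Ll_{CC'}^*$. By (2) and (3), applied along a generic segment, $\varphi_{CC'}$ is an equivalence for any two cells with the same linear span.

**Theorem 1.3.** *A web of flops with a mixed point admits no geometric flober.*

For $n=3$ all fibers have dimension $\le1$. Thus a web of threefold flops has no geometric flober as soon as two exceptional curves with non-proportional classes meet. The simplest example is formed by the six small resolutions of $xy=uv(u+v)$.

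## 2. The axioms and supports

In this section we fix a geometric flober. The fibers of the $f_B$ may have any dimension.

**A. Graphs and centers.** Let $\Gamma_{CC'}\subset Y_C\times Y_{C'}$ be the image of $Y_0$. It is the closure of the graph of $Y_C\dashrightarrow Y_{C'}$, so it is irreducible of dimension $n$. Write $\Gamma_{CC'}(y)\subset Y_{C'}$ for its fiber over $y\in Y_C$.

**Lemma 2.1.** *We have $\operatorname{Supp}\varphi_{CC'}(\mathcal O_y)=\Gamma_{CC'}(y)$.*

*Proof:* The complex $R(p_C,p_{C'})_*\mathcal O_{Y_0}$ is bounded and coherent, with support $\Gamma_{CC'}$. By the projection formula, $\varphi_{CC'}(\mathcal O_y)$ is its derived restriction to $\{y\}\times Y_{C'}$. By Nakayama's lemma, the support of a derived pullback of a bounded coherent complex is the preimage of its support. ∎

For a wall $C$ of a chamber $B$, define the *center*
$$S_{BC}=\{x\in X_B\mid \dim l_{CB}^{-1}(x)>0\}.$$
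It is closed, and by Zariski's main theorem $l_{CB}$ is an isomorphism over its complement. In particular, if $\bar B$ is the other chamber adjacent to $C$, then $X_B\dashrightarrow X_{\bar B}$ is regular outside $S_{BC}$.

**B. The effect of transitivity.**

**Proposition 2.2.** *Let $A$ and $A'$ be walls in different hyperplanes. Suppose that a segment from $A$ to $A'$ first enters the chamber $B$ and last passes through the chamber $B'$. Then, as sets,*
$$\Gamma_{AA'}=(l_{AB}\times l_{A'B'})^{-1}(\Gamma_{BB'}).$$

*Proof:* The triples $(A,B,A')$ and $(B,B',A')$ are collinear, so
$$\varphi_{AA'}\simeq Ll_{A'B'}^*\circ\varphi_{BB'}\circ Rl_{AB*}.\tag{$*$}$$
Apply both sides to $\mathcal O_y$ and compare supports using Lemma 2.1. ∎

**C. The effect of invertibility.**

**Proposition 2.3.** *Let $C,C'$ be walls in the same hyperplane $H$. Let $B,B'$ be chambers adjacent to $C,C'$ respectively and lying on the same side of $H$. Then for every $(x,x')\in\Gamma_{BB'}$,*
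$$x\in S_{BC}\iff x'\in S_{B'C'}.$$

*Proof:* Write $l=l_{CB}$, $l'=l_{C'B'}$, $\Phi=\varphi_{CC'}$ and $\Psi=\varphi_{BB'}$. Both $\Phi$ and $\Psi$ are equivalences. The triples $(B,B',C')$ and $(C,B,B')$ are collinear, whence
$$\Phi\, Ll^*\simeq\varphi_{BC'}\simeq Ll'^*\,\Psi,\qquad Rl'_*\,\Phi\simeq\varphi_{CB'}\simeq\Psi\, Rl_*.$$
By the second formula, $\Phi$ identifies the null-categories $\mathcal N=\operatorname{Ker}Rl_*$ and $\mathcal N'=\operatorname{Ker}Rl'_*$.

By symmetry, it suffices to assume $x\notin S_{BC}$ and prove $x'\notin S_{B'C'}$. As $l$ is an isomorphism over a neighborhood of $x$, objects of $\mathcal N$ vanish near $l^{-1}(x)$. So $\operatorname{RHom}(\mathcal N,Ll^*\mathcal O_x)=0$. Applying $\Phi$, we get
$$\operatorname{RHom}(\mathcal N',Ll'^*P)=0,\qquad P=\Psi(\mathcal O_x).$$

By the projection formula, $\mathcal N'$ is stable under tensoring with pullbacks of perfect complexes on $X_{B'}$. Hence the vanishing persists if $P$ is replaced by $P\otimes^LM$ with $M$ perfect. Since $X_{B'}$ is smooth, we may take $M=\mathcal O_{x'}$. The complex $P\otimes^L\mathcal O_{x'}$ is a direct sum of shifts of $\mathcal O_{x'}$, and it is nonzero by Lemma 2.1. Therefore
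$$\operatorname{RHom}(\mathcal N',Ll'^*\mathcal O_{x'})=0.$$

Now let $y\in l'^{-1}(x')$. The counit of adjunction gives a triangle
$$Ll'^*\mathcal O_{x'}\longrightarrow\mathcal O_y\longrightarrow N\longrightarrow Ll'^*\mathcal O_{x'}[1],$$
and $N\in\mathcal N'$ by idempotency. So the last arrow vanishes, and $Ll'^*\mathcal O_{x'}$ is a direct summand of $\mathcal O_y$. But the support of $Ll'^*\mathcal O_{x'}$ is the whole fiber $l'^{-1}(x')$. This fiber is therefore a single point. ∎

## 3. One-dimensional fibers

**A. Curves and indeterminacy.** The next two lemmas hold for any web of flops.

**Lemma 3.1.** *The dimension of $f_B^{-1}(z)$ does not depend on $B$.*

*Proof:* Let $R$ be a component of $f_B^{-1}(z)$ of dimension $d>0$. The order of vanishing along $R$ is a divisorial valuation of discrepancy $n-d-1$ over $X_B$. By crepancy it has the same discrepancy over $X_{B'}$. On a smooth variety, a divisorial valuation with center of codimension $c$ has discrepancy $\ge c-1$. So its center on $X_{B'}$, which lies over $z$, has dimension $\ge d$. ∎

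**Lemma 3.2.** *Suppose that the fibers over $z$ have dimension $1$.*

*(a) Let $\gamma\subset f_B^{-1}(z)$ be a component whose class takes a negative value on $B'$. Then $X_B\dashrightarrow X_{B'}$ is undefined at every point of $\gamma$.*

*(b) If $X_B\dashrightarrow X_{B'}$ is undefined at every point of a component $\gamma$, then $\gamma\times\gamma'\subset\Gamma_{BB'}$ for some component $\gamma'\subset f_{B'}^{-1}(z)$.*

*(c) If $X_B\dashrightarrow X_{B'}$ is not an isomorphism over any neighborhood of $z$, then a component as in (a) exists.*

*Proof:* We may assume $Z$ affine.

(a) Choose $D\in L\cap B'$ which is very ample on $X_{B'}$ and has $D\cdot\gamma<0$. The two resolutions are isomorphic in codimension $1$, so $\mathcal O(D)$ has the same sections on both. If the map were regular at $x\in\gamma$, some section would not vanish at $x$. But all sections vanish on $\gamma$.

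(b) By Zariski's main theorem, for each $x\in\gamma$ the set $\Gamma_{BB'}(x)$ contains a component of $f_{B'}^{-1}(z)$. One component $\gamma'$ occurs for infinitely many $x$, hence for all $x\in\gamma$.

(c) Otherwise all the classes are positive on the open set $B'$. Any $D\in L\cap B'$ is then ample on $f_B^{-1}(z)$, so it is $f_B$-ample over a neighborhood of $z$. Over this neighborhood both resolutions equal $\operatorname{Proj}\bigoplus_{m\ge0}\mathcal O_Z(mD)$. ∎

Call a wall *active at $z$* if the birational map between the resolutions on its two sides is not an isomorphism over any neighborhood of $z$. Let $\mathcal H_z\subset\mathcal H$ consist of the hyperplanes which contain an active wall.

**B. The centers contain whole fibers.**

**Proposition 3.3.** *Suppose that a geometric flober is given and that the fibers over $z$ have dimension $1$. Let $C$ be any wall in a hyperplane $H\in\mathcal H_z$, and let $B$ be adjacent to $C$. Then $f_B^{-1}(z)\subset S_{BC}$.*

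*Proof:* Choose an active wall $C_0\subset H$, and let $B_0$ be the chamber adjacent to it on the same side of $H$ as $B$. By Lemma 3.2(c) and (a), the center $S_{B_0C_0}$ contains a point $x_0$ over $z$. By Proposition 2.3, the nonempty set $\Gamma_{B_0B}(x_0)$ lies in $S_{BC}$. So $S_{BC}$ meets $f_B^{-1}(z)$.

Suppose that it does not contain this fiber. As the fiber is connected, some component $\gamma$ meets $S_{BC}$ without being contained in it. Let $\bar B$ be the other chamber adjacent to $C$. The map $X_B\dashrightarrow X_{\bar B}$ is regular at a general point of $\gamma$. By Lemma 3.2(a), the nonzero form $[\gamma]$ is therefore positive on $\bar B$.

Put $B'=-\bar B$ and $C'=-C$. The chamber $B'$ is adjacent to $C'$ and lies on the same side of $H$ as $B$. The form $[\gamma]$ is negative on $B'$, so Lemma 3.2(a) and (b) give a point $x'$ with $\gamma\times\{x'\}\subset\Gamma_{BB'}$.

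By Proposition 2.3, a point $x\in\gamma$ lies in $S_{BC}$ if and only if $x'\in S_{B'C'}$. This condition does not depend on $x$, contrary to the choice of $\gamma$. ∎

**C. Mixed points.** Here we again consider an arbitrary web.

**Lemma 3.4.** *If $z$ is mixed, then $\mathcal H_z$ contains at least three hyperplanes.*

*Proof:* Shrink $Z$ around $z$ so that crossing an inactive wall is an isomorphism. Then $X_B$ depends only on the chamber $\widehat B$ of $\mathcal H_z$ containing $B$. Every element of the closure of $\widehat B$ is nef on $X_B$ over $Z$.

Choose $B$ so that $F=f_B^{-1}(z)$ has non-proportional classes. They are nonnegative on $\widehat B$, so $\widehat B$ contains no half-space. Thus $|\mathcal H_z|\ge2$.

Suppose $|\mathcal H_z|=2$, and write $\widehat B=\{h_1>0,\ h_2>0\}$ with $h_1,h_2$ rational. Each class of a curve in $F$ is a linear combination of $h_1$ and $h_2$. Choose a chamber $B'\subset\{h_1<0,\ h_2>0\}$ and rational vectors $D_1,D_2$ with $h_i(D_j)=\delta_{ij}$. Represent $D_1,D_2$ by $\mathbb Q$-divisors on $Z$.

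Let $p,q$ be the projections of the normalization of $\Gamma_{BB'}$ to $X_B$ and $X_{B'}$. The divisors $G_j=q^*D_j-p^*D_j$ are exceptional over $Z$, and hence also over $X_B$. We use the negativity lemma [KM, Lemma 3.39]: if $G$ is exceptional over $Z$ and $-G$ is nef over $Z$, then $G\ge0$, and each fiber over $Z$ is either contained in $\operatorname{Supp}G$ or disjoint from it.

Since $D_2$ is nef on both resolutions, the same lemma applied to $p$ and to $q$ gives $G_2=0$. The divisor $-G_1=p^*D_1+q^*(-D_1)$ is a sum of two nef divisors. So there are two cases.

* The fiber over $z$ is disjoint from $\operatorname{Supp}G_1$. Then both nef summands have degree $0$ on its curves. Hence $D_1\cdot\gamma=0$ for all $\gamma\subset F$.
* The fiber over $z$ lies in $\operatorname{Supp}G_1$. Then $X_B\dashrightarrow X_{B'}$ is undefined at all points of $F$. By Lemma 3.2(b), each $\gamma\subset F$ is the image under $p$ of a curve contracted by $q$. As $p^*D_2=q^*D_2$, we get $D_2\cdot\gamma=0$ for all $\gamma\subset F$.

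In both cases all classes are proportional, a contradiction. ∎

**Lemma 3.5.** *If there is a mixed point, then there is an irreducible constructible set $T\subset Z$ of dimension $\ge n-4$ consisting of mixed points.*

*Proof:* Let $z$ be mixed, with $B$ as in the definition. Shrink $Z$ so that it is affine and all fibers of $f_B$ have dimension $\le1$. Since $R^1f_{B*}\mathcal O=0$, every component of a one-dimensional fiber is isomorphic to $\mathbb P^1$. By connectedness, two components over $z$ with non-proportional classes meet. Parametrize them by $u_1,u_2:\mathbb P^1\to X_B$ with $u_1(0)=u_2(0)$.

By [Ko, Theorem II.1.2], the scheme $\operatorname{Mor}(\mathbb P^1,X_B)$ has dimension at least $\chi(u_i^*T_{X_B})$ at $u_i$. By crepancy this number is $n$. The condition $u_1(0)=u_2(0)$ is locally given by $n$ equations. So $(u_1,u_2)$ lies in an irreducible family $M$ of pairs satisfying this condition, with $\dim M\ge n$. After shrinking $M$, both maps in each pair are closed embeddings.

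The classes of the two curves are constant on $M$. Each pair lies in a fiber of $f_B$, since $Z$ is affine. We obtain a morphism $M\to Z$ whose image $T$ consists of mixed points.

Over a given point of $T$ there are finitely many choices for the two distinct curves and their common point. Each parametrization with a fixed image of $0$ depends on two parameters. So the fibers of $M\to T$ have dimension $\le4$. ∎

**D. Proof of Theorem 1.3.** Suppose that a geometric flober exists. We claim that the fiber of $Y_0\to Z$ over any mixed point $z$ has dimension $\ge4$.

Choose a wall $C$ active at $z$ and a point $c\in C$. By Lemma 3.4 there are two hyperplanes $H,H'\in\mathcal H_z$ not containing $C$. Take their equations $h,h'$ to be positive at $c$. As $h$ and $h'$ are not proportional, we can choose a generic vector $u$ with $h(u)>0>h'(u)$.

The line $c+tu$ meets only chambers and walls. It crosses $H$ in a wall $A$ at some $t<0$, and it crosses $H'$ in a wall $A'$ at some $t>0$. Let $B$ be the chamber just after $A$, and let $B'$ be the chamber just before $A'$.

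The map $X_B\dashrightarrow X_{B'}$ is not an isomorphism over any neighborhood of $z$. Otherwise the open convex cone of relatively ample classes on this common model would meet both chambers adjacent to $C$, and $C$ would not be active. So Lemma 3.2 gives curves $\gamma,\gamma'$ over $z$ with $\gamma\times\gamma'\subset\Gamma_{BB'}$.

By Proposition 3.3 we have $\gamma\subset S_{BA}$ and $\gamma'\subset S_{B'A'}$. Thus $l_{AB}^{-1}(\gamma)$ and $l_{A'B'}^{-1}(\gamma')$ both have dimension $\ge2$. By Proposition 2.2,
$$l_{AB}^{-1}(\gamma)\times l_{A'B'}^{-1}(\gamma')\ \subset\ \Gamma_{AA'}.$$
Since $Y_0$ surjects onto $\Gamma_{AA'}$, the claim follows.

Now take $T$ as in Lemma 3.5. Its preimage in $Y_0$ has dimension $\ge(n-4)+4=n$. On the other hand, $T$ is not dense in $Z$, and $Y_0$ is irreducible of dimension $n$. This contradiction proves the theorem. ∎

## 4. Smooth flobers and discrepancies

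In this section $Z$ is affine, all $Y_C$ are smooth, and $D=D^b_{\rm coh}$. For a birational morphism $W\to Y$ we write $K_{W/Y}$ for the relative canonical divisor supported on the exceptional locus.

**A. A numerical obstruction.**

**Lemma 4.1** (cf. [Ka]). *Let $Y\xleftarrow{p}W\xrightarrow{q}Y'$ be $Z$-morphisms of smooth varieties which are proper and birational over $Z$. If $Rq_*Lp^*$ is an equivalence, then $K_{W/Y}=K_{W/Y'}$.*

*Proof:* Put $K=K_{W/Y}$ and $K'=K_{W/Y'}$. The right and left adjoints of the functor are
$$Rp_*\bigl(Lq^*(-)\otimes\mathcal O(K')\bigr),\qquad Rp_*\bigl(Lq^*(-)\otimes\mathcal O(K)\bigr).$$
They are isomorphic. Evaluate the isomorphism on $\mathcal O(G)$, where $G$ is a divisor on $Y'$, and take the cohomology sheaf in degree $0$. We get an isomorphism between two subsheaves of $\mathbf k(Z)$, that is, multiplication by a rational function $g$. By naturality with respect to the inclusions $\mathcal O(G_1)\subset\mathcal O(G_2)$ for $G_1\le G_2$, the function $g$ does not depend on $G$.

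Hence, for all divisors of the form $N=p^*M+q^*G$,
$$g\cdot H^0(W,N+K')=H^0(W,N+K).$$
For $N=0$ both spaces of sections equal $\mathbf k[Z]$. So $g$ is a unit and can be omitted.

The divisor $K-K'=q^*K_{Y'/Z}-p^*K_{Y/Z}$ is itself of the above form. Therefore $H^0(W,K'+m(K-K'))$ does not depend on $m\in\mathbb Z$. It contains $1$, so $K'+m(K-K')\ge0$ for all $m$. This forces $K=K'$. ∎

For a divisorial valuation $v$, let $a(v)$ be its discrepancy over $Z$, or equivalently over any $X_B$. For a wall $C$, put $e_C(v)=v(K_{Y_C/Z})\ge0$.

**Proposition 4.2.** *In a geometric flober of smooth varieties, $e_C(v)$ depends only on the hyperplane $H$ containing $C$. Denoting it by $e_H(v)$, we have*
$$e_H(v)+e_{H'}(v)\le a(v)\qquad\text{for }H\ne H'.$$

*Proof:* The first assertion is Lemma 4.1.

For the second, choose a smooth $W$, proper and birational over $Y_0$, on which $v$ is a divisor. The functors $\varphi$ can be computed through $W$. Let $\pi:W\to Z$ be the projection. Choose walls $A\subset H$ and $A'\subset H'$ as in Proposition 2.2. Let $E,E'$ denote $K_{Y_A/Z}$ and $K_{Y_{A'}/Z}$, as well as their pullbacks to $W$.

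The functor $Rl_{AB*}$ takes $\mathcal O\to\mathcal O(E)$ to an isomorphism. Likewise, $Rl_{A'B'*}$ takes $\mathcal G\to\mathcal G(E')$ to an isomorphism whenever $\mathcal G$ is pulled back from $X_{B'}$. So $(*)$ implies that the natural map
$$R\pi_*\mathcal O_W\longrightarrow R\pi_*\mathcal O_W(E+E')$$
is an isomorphism. Grothendieck duality gives $\pi_*\omega_W(-E-E')=\pi_*\omega_W=\omega_Z$. This means that $E+E'\le K_{W/Z}$. ∎

**B. Standard flops of higher relative dimension.** Let $N_1,N_2,N_3\ge1$ and $N=N_1+N_2+N_3$. Consider the space of tuples $(x_i,y_i)_{i=1,2,3}$ with $x_i,y_i\in\mathbf k^{N_i}$. Let the torus $\{s_1s_2s_3=1\}\subset\mathbb G_m^3$ act with weight $\varepsilon_i$ on $x_i$ and $-\varepsilon_i$ on $y_i$, where $\varepsilon_i$ is the $i$-th coordinate character.

Let $Z$ be the affine quotient. The six generic GIT quotients form a web of flops for the arrangement of lines $H_i=\mathbb R\varepsilon_i$.

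**Corollary 4.3.** *None of these webs admits a geometric flober of smooth varieties.*

*Proof:* If all $N_i=1$, then $Z=\{xy=t_1t_2t_3\}$. The fiber over the origin consists of two lines with independent classes, and Theorem 1.3 applies. So we may assume $N_3\ge2$.

For integers $\xi_i$ with sum $1$, consider the monomial valuation giving order $\xi_i$ to the coordinates of $x_i$ and order $1-\xi_i$ to those of $y_i$. Two choices of $\xi$ differ by a cocharacter of the torus. They therefore restrict to the same valuation $v$ of $\mathbf k(Z)$.

Let $\{i,j,k\}=\{1,2,3\}$, and take $\xi_j=1$, $\xi_i=\xi_k=0$. Let $B$ be the chamber spanned by $\varepsilon_i$ and $-\varepsilon_j$. On $X_B$, the valuation $v$ is the order of vanishing along $\{x_j=y_k=y_i=0\}$. So $a(v)=N-1$.

On the open set $x_i\ne0$, crossing the wall $C=\mathbb R_{>0}\varepsilon_i$ is a family of standard flops. Its graph is the blowup of $\{x_j=y_k=0\}$, which has codimension $N_j+N_k$. The variety $Y_C$ dominates this graph, so $e_{H_i}(v)\ge N_j+N_k-1$. Thus
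$$e_{H_1}(v)+e_{H_2}(v)\ge N+N_3-2>a(v),$$
contrary to Proposition 4.2. ∎

## 5. The Grothendieck resolution

**A. Existence of geometric flobers.** Let $\mathfrak g$ be reductive, with Cartan subalgebra $\mathfrak h$ and Weyl group $\mathsf W$. The variety $Z=\mathfrak g\times_{\mathfrak h/\mathsf W}\mathfrak h$ is a normal complete intersection.

By [BKS, §§4–5], the twists of the Grothendieck resolution $\widetilde{\mathfrak g}\to Z$ by the elements of $\mathsf W$ form a web of flops. Its lattice is the weight lattice, and its arrangement is the coroot arrangement.

**Theorem 5.1.** *This web admits a geometric flober if and only if every simple factor of $\mathfrak g$ is isomorphic to $\mathfrak{sl}_2$.*

*Proof:* Suppose that some simple factor $\mathfrak g_1$ has rank $\ge2$. Let $e$ be a nilpotent element which is subregular in $\mathfrak g_1$ and regular in the other simple factors.

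The fiber of $\widetilde{\mathfrak g}$ over $(e,0)$ is the Springer fiber of $e$. By the theorem of Steinberg and Tits (see [Sl, §6.3]), it is a connected union of projective lines. Every simple coroot of $\mathfrak g_1$ occurs as the class of one of these lines. So $(e,0)$ is mixed, and Theorem 1.3 applies.

For $\mathfrak{sl}_2$ the web is the Atiyah flop, and the common blowup gives a geometric flober by [BO]. For a product of copies of $\mathfrak{sl}_2$ and an abelian Lie algebra, take the product of these diagrams with an affine space. The kernels of the functors $\varphi$ are then external tensor products, and collinear triples project to collinear triples. So the axioms can be checked factor by factor. ∎

In particular, outside these cases no choice of desingularizations of the varieties of [BKS, §6A] yields an $\mathcal H$-schober. Passing to unbounded derived categories of the singular varieties does not yield one either.

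**B. The Schubert transform.** Let $\mathfrak g=\mathfrak{sl}_3$, and let $(Y_C)$ now be the diagram of [BKS, §7B]. We need two of its properties.

* The variety $Y_0$ is smooth.
* For a ray $C$ between chambers $B$ and $\bar B$, the diagram $X_B\leftarrow Y_C\to X_{\bar B}$ is locally the product of the Atiyah diagram with a smooth variety [BKS, §6C].

The *Schubert transform* is the functor $\varphi_{C,-C}$. Its failure can be seen directly.

**Theorem 5.2.** *For every ray $C$, the birational map $Y_C\dashrightarrow Y_{-C}$ is not a K-equivalence, and the Schubert transform $D^b(Y_C)\to D^b(Y_{-C})$ is not an equivalence.*

*Proof:* Let $z\in Z$ lie over a subregular nilpotent element. Then $f_B^{-1}(z)$ consists of two lines $\gamma_1,\gamma_2$ meeting at a point, and their classes define the two walls of $B$. Let $[\gamma_1]$ be the class vanishing on $C$. Then $\gamma_1$ is the only curve in this fiber which is flopped at $C$.

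The fiber of $Y_C$ over $z$ is thus the union of a quadric $Q\simeq\mathbb P^1\times\mathbb P^1$ and the strict transform $\widetilde\gamma_2$. The divisor $K_{Y_C/Z}$ is the exceptional divisor $E$, and $\mathcal O(E)|_Q\simeq\mathcal O(-1,-1)$. The curve $\widetilde\gamma_2$ meets $E$ without lying in it. So the canonical class of $Y_C$ has nonzero degree on every irreducible curve over $z$. The same is true for $Y_{-C}$.

Take $y\in\widetilde\gamma_2\setminus E$. The class $[\gamma_2]$ is negative on $-B$. By Lemma 3.2(a), the map $X_B\dashrightarrow X_{-B}$ is undefined at the image of $y$. Hence $p_C^{-1}(y)$ contains an irreducible curve $\delta$ which is not contracted in $X_{-B}$, and therefore not contracted in $Y_{-C}$. We obtain
$$p_C^*K_{Y_C}\cdot\delta=0,\qquad p_{-C}^*K_{Y_{-C}}\cdot\delta\ne0.$$
This proves the first assertion. The second follows from Lemma 4.1. ∎
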